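\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\def\ot{\otimes}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Res{\operatorname{Res}}
\def\g{\mathfrak g}
\def\tg{\widetilde{\g}}
\def\hg{\widehat{\g}}
\def\h{\mathfrak h}
\def\tH{\widetilde{\h}}
\def\n{\mathfrak n}
\def\tn{\widetilde{\n}}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\ft{\mathfrak t}
\def\fu{\mathfrak u}
\def\LL{\mathcal L}
\def\XX{\mathcal X}
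\def\cS{\mathcal S}
\def\NN{\mathcal N}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\pl{\boldsymbol\lambda}
\def\pa{\mathbf a}
\def\vac{\mathbf 1}

\title[Affine Kac-Moody algebras]{Locally finite elements and irreducible representations of affine Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tg$ be an affine Kac-Moody algebra, twisted or untwisted. We characterize the irreducible $\tg$-modules on which a single element acts locally finitely, assuming only that this element is not locally finite in the adjoint representation. As a consequence, the Guo--Zhao classification of irreducible modules with locally finite positive root vectors extends to all affine types, under a hypothesis on finitely many elements, and with additional modules at the critical level. The irreducible Whittaker modules which enter this classification are determined in all types, except for degenerate characters at the critical level. In the second part we prove that the tensor product of an irreducible integrable loop module with evaluation weights $\lambda_1,\dots,\lambda_m$ and an irreducible integrable highest weight module of level $k$ is irreducible if and only if $k<\max_i\lambda_i(\check\theta)$. This solves a problem posed by Guo and Zhao.
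\end{abstract}

\maketitle

\section{Introduction}

An affine Kac-Moody algebra has two basic sources of representations. Smooth modules, such as highest weight modules and Whittaker modules, are attached to the point $t=0$, while evaluation modules are attached to nonzero values of the loop variable $t$. We will show that the local finiteness of just one suitable element forces an irreducible module to be built from these two sources.

Let $\tg$ be an affine Kac-Moody algebra, with derived algebra $\hg$, degree derivation $d$, positive part $\tn_+$ and positive Chevalley generators $e_0,\dots,e_l$.

Loop modules were introduced and studied by Chari and Pressley \cite{Ch,CP1,CP3}, who also began the study of their tensor products with highest weight modules \cite{CP2}. Li \cite{Li2} defined a category of $\hg$-modules containing both smooth modules and evaluation modules, and classified its irreducible integrable objects. The twisted version is in \cite{GF}.

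Modules on which all positive root vectors are locally nilpotent were studied by Mazorchuk and Zhao \cite{MZ}. For untwisted algebras, local nilpotency of one suitable root vector already makes an irreducible module smooth \cite{MNTZ}. The closest work to ours is that of Guo and Zhao \cite{GZ}, whose results we number as in the arXiv version. For untwisted $\tg$, their main theorem \cite[Theorem 5.3]{GZ} lists the irreducible modules on which \emph{every} positive root vector is locally finite. The list consists of highest weight modules, Whittaker modules and induced modules $(E\ot L)[d]$, where $E$ is a finite dimensional evaluation module and $L$ is a highest weight or Whittaker $\hg$-module. The irreducible Whittaker modules are left undetermined there. They were studied for $A_1^{(1)}$ in \cite{ALZ} and for $A_l^{(1)}$ in \cite{CGLW}, and the other untwisted classical types have also been treated (see the references in \cite[Sect.~2]{FT}). We know of no such results for exceptional or twisted types.

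The present paper strengthens the theorem of Guo and Zhao in three ways. It covers twisted algebras, it replaces the infinitely many hypotheses by one, and it identifies the Whittaker modules.

The contents are as follows. Sect.~2 fixes notation. In Sect.~3 we construct irreducible $\tg$-modules $M[d]$ from what we call mixed $\hg$-modules $M$. In Sect.~4 we study an element $x\in\tg$ which is locally finite on a module although $\ad x$ is not locally finite. In Sect.~5 we prove, uniformly in all types, that the universal nondegenerate Whittaker $\hg$-module is irreducible at every noncritical level, and we find its irreducible quotients at the critical level (Theorem \ref{whit}). Degenerate characters at noncritical level are handled in Proposition \ref{degenerate}. We do not parametrize the degenerate Whittaker modules of critical level.

Sect.~6 contains the main result (Theorem \ref{main}): \emph{an irreducible $\tg$-module admits an element $x$ as above if and only if, up to the Chevalley involution, it is smooth or is one of the modules $M[d]$}. The classification of modules locally finite over $\tn_+$ follows (Theorem \ref{class}), and for it one only needs to test the $l+1$ elements $e_1,\dots,e_l,\ e_0+\dots+e_l$. At the critical level this classification includes modules which are missing from the lists in \cite{GZ,MZ} (Remark \ref{missing}).

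The irreducibility of the tensor product of an integrable loop module and an integrable highest weight module has been studied since \cite{CP2}. Adamovi\'c \cite{Ad1,Ad2} obtained criteria for one evaluation point by means of vertex operator algebras. Guo and Zhao \cite[Theorem 7.9]{GZ} reduced the untwisted case to a finite dimensional computation. They deduced that irreducibility holds exactly below a threshold level $\kappa$, and asked for a formula for $\kappa$. In Sect.~7 we give the formula, for all affine types and all irreducible loop modules (Theorem \ref{tensor}).

All vector spaces are complex, $\Z_+$ is the set of nonnegative integers, and $U(\fa)$ is the enveloping algebra of a Lie algebra $\fa$.

\section{Notation}

Our reference for this section is \cite{K}. Let $\g=\n_-\oplus\h\oplus\n_+$ be a finite dimensional simple Lie algebra with highest root $\theta$, corresponding coroot $\check\theta$ and dual Coxeter number $h^\vee$. The invariant form is normalized by $(\theta|\theta)=2$. Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$, put $\omega=e^{2\pi\sqrt{-1}/r}$, and let $\g_j$ be the $\omega^j$-eigenspace of $\sigma$. Set
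$$\LL=\bigoplus_{j\in\Z}\g_j\ot t^j,\qquad \hg=\LL\oplus\C K,\qquad \tg=\hg\oplus\C d,$$
where $K$ is central, $\ad d$ acts on $\LL$ as $\partial=t\frac{d}{dt}$, and
\begin{equation}\label{bracket}
[a\ot t^i,b\ot t^j]=[a,b]\ot t^{i+j}+\tfrac ir\,\delta_{i+j,0}(a|b)K.
\end{equation}
Then $K$ is the canonical central element, and the \emph{critical level} is $-h^\vee$. Write $\LL_{\ge p}=\bigoplus_{j\ge p}\g_j\ot t^j$ and $\h_0=\h\cap\g_0$. We have $\tg=\tn_-\oplus\tH\oplus\tn_+$, where $\tH=\h_0\oplus\C K\oplus\C d$ and $\tn_+=(\n_+\cap\g_0)\oplus\LL_{\ge1}$.

Put $s=t^r$ and $R=\C[s^{\pm1}]$. Identified with $\hg/\C K$, the space $\LL$ is a perfect Lie algebra over $R$, free of finite rank. Evaluation at $t=a\ne0$ gives $\LL/(s-a^r)\LL\cong\g$.

We also use the principal realization \cite[Theorems 8.5, 8.7 and \S14.3]{K}. There is an automorphism $\tau$ of $\g$ of finite order $N$, with eigenspaces $\g_{(j)}$, such that
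$$\hg\cong\bigoplus_{j\in\Z}\g_{(j)}z^j\oplus\C K,\qquad \tn_+=\bigoplus_{j\ge1}\g_{(j)}z^j .$$
The bracket is \eqref{bracket} with $N$ in place of $r$, and $e_0,\dots,e_l$ is a basis of $\g_{(1)}z$. An element of $\g_{(\pm1)}$ which involves all the corresponding Chevalley generators is regular semisimple in $\g$, and its centralizer meets $\g_{(0)}$ trivially.

\begin{defn}
Let $V$ be a module over $\hg$ or $\tg$.
\begin{enumerate}
\item $V$ is \emph{smooth} if each $v\in V$ is killed by some $\LL_{\ge p}$.
\item Let $\eta:\tn_+\to\C$ be a Lie algebra homomorphism, \emph{possibly zero}. A nonzero $v\in V$ is a \emph{Whittaker vector} of type $\eta$ if $xv=\eta(x)v$ for all $x\in\tn_+$. If such a vector generates $V$, then $V$ is a \emph{Whittaker module}. We call $\eta$ \emph{nondegenerate} if $\eta(e_i)\neq0$ for all $i$.
\item An element $x\in\tg$ is \emph{ad-infinite} if $\ad x$ is not locally finite on $\tg$.
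\end{enumerate}
\end{defn}

Whittaker modules are smooth. If $j\neq0$ and $a$ is not nilpotent, then $a\ot t^j$ and $az^j$ are ad-infinite. So nonzero imaginary root vectors and $e_0+\dots+e_l$ are ad-infinite.

Endomorphisms of an irreducible module of countable dimension are scalars. In particular the Casimir operator \cite[Theorem 2.6]{K} is a scalar on an irreducible smooth $\tg$-module. At a noncritical level this expresses $d$ through the action of $\hg$, by the Sugawara formula. Hence, at such a level, an irreducible smooth $\tg$-module is the same thing as an irreducible smooth $\hg$-module together with a Casimir eigenvalue.

Let $m\ge1$, let $\pl=(\lambda_1,\dots,\lambda_m)$ consist of nonzero dominant integral weights of $\g$, and let $\pa=(a_1,\dots,a_m)$ consist of nonzero numbers with distinct $r$-th powers. The evaluation module $E(\pl,\pa)$ is $\bigotimes_iV(\lambda_i)$, with $y\in\LL$ acting on the $i$-th factor as $y(a_i)$ and $K$ acting as zero.

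\section{Construction of the modules $M[d]$}

Let $f\in\C[s]$ be monic with $f(0)\ne0$, and put $\LL_f=\LL/f\LL$. This finite dimensional Lie algebra is a direct sum of truncated current algebras of $\g$, one for each root of $f$. For a $\hg$-module $M$ set
$$M^f=\{v\in M\mid (f\LL_{\ge p})v=0\text{ for some }p\}.$$
This is a $\hg$-submodule, and $M=M^1$ means that $M$ is smooth. The next lemma is Li's factorization \cite{Li2} (see also \cite{GF}), for which we include a short proof.

\begin{lem}\label{factor}
Let $(M,\pi)$ be a $\hg$-module with $M=M^f$. Then $\pi=\pi_1+\pi_2$ for unique commuting representations such that $\pi_1$ is smooth and $\pi_2$ factors through $\LL_f$. Submodules and homomorphisms for $\pi$ are the same as those for the resulting action of $\hg\oplus\LL_f$.
\end{lem}

\begin{proof}
For every $p$ we have $\LL=\LL_{\ge p}+f\LL$ and $\LL_{\ge p}\cap f\LL=f\LL_{\ge p}$. Given $y\in\hg$, choose $y_p\in\LL_{\ge p}$ with the same image in $\LL_f$. We are forced to define
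\begin{equation}\label{pi2}
\pi_2(y)v=\pi(y_p)v\qquad(p\gg0),
\end{equation}
and this does not depend on the choices. It gives $[\pi(y'),\pi_2(y)]=\pi_2([y',y])$. Replacing $y'$ by $y'_p$ with $p\gg0$, we get $[\pi_2(y'),\pi_2(y)]=\pi_2([y',y])$. So $\pi_1=\pi-\pi_2$ is a representation commuting with $\pi_2$. Its smoothness and the last assertion follow from \eqref{pi2}.
\end{proof}

\begin{defn}
A $\hg$-module $M$ is \emph{mixed} if it is irreducible, is not smooth, and equals $M^f$ for some $f$.
\end{defn}

Thus the mixed modules are the irreducible modules over the algebras $\hg\oplus\LL_f$ which are smooth for the first summand and nontrivial for the second. Examples are the modules $E\ot L$, where $E$ is any nontrivial irreducible $\LL_f$-module and $L$ is irreducible and smooth.

For a $\hg$-module $M$ put $M[d]=U(\tg)\ot_{U(\hg)}M=\C[d]\ot M$. For $y\in\LL$ we have
\begin{equation}\label{yd}
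yd^n=\sum_{i=0}^n(-1)^i\binom ni d^{n-i}\partial^i(y).
\end{equation}

\begin{lem}\label{meet}
Suppose that $f\ne1$, that $M=M^f$, and that $M^{f_1}=0$ for every proper monic divisor $f_1$ of $f$. Then every nonzero $\hg$-submodule of $M[d]$ meets $M$ nontrivially.
\end{lem}

\begin{proof}
Let $w=\sum_{j=0}^nd^jv_j$ with $n\ge1$ and $v_n\ne0$. Choose $p$ such that $f\LL_{\ge p}$ kills all $v_j$. Let $g$ be the product of the distinct monic linear factors of $f$. At a nonzero root of a polynomial, $\partial$ lowers the multiplicity by exactly one. So $f$ divides $\partial^i(fg^{n-1})$ for $i<n$, while $h=\partial^n(fg^{n-1})$ satisfies $\gcd(f,h)=f/g$. By \eqref{yd},
$$(fg^{n-1}y)w=(-1)^n(hy)v_n\in M\qquad(y\in\LL_{\ge p}).$$
If all these vectors were zero, we would have $v_n\in M^{f/g}=0$.
\end{proof}

The following extends \cite[Corollary 3.5]{GZ}.

\begin{thm}\label{construct}
If $M$ is mixed, then $M[d]$ is an irreducible $\tg$-module. Two such modules $M[d]$ and $M'[d]$ are isomorphic if and only if $M\cong M'$.
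\end{thm}

\begin{proof}
Lemma \ref{meet} applies to the polynomial $f$ of least degree with $M^f\ne0$. So every nonzero $\hg$-submodule of $M[d]$ contains $M$. Both assertions follow.
\end{proof}

\section{Properties of locally finite elements}

In this section $V$ is an arbitrary $\tg$-module. Call a subspace $Y\subseteq\tg$ \emph{small} if $\dim Yv<\infty$ for all $v\in V$. Finite dimensional subspaces are small, so we may ignore $K$ and compute brackets in $\LL$. If $Y$ and $Y'$ are small, so are $Y+Y'$ and $[Y,Y']$. If moreover $x$ acts locally finitely on $V$, then
\begin{equation}\label{adx}
\C[\ad x]Y\ \text{ is small},
\end{equation}
because $(\C[\ad x]Y)v\subseteq\C[x]Y\C[x]v$. For imaginary root vectors this observation is used in \cite{MZ} and in \cite[Theorem 4.1]{GZ}.

Fix a basis of $B=\bigoplus_{j=0}^{r-1}\g_j\ot t^j$. It is an $R$-basis of $\LL$, and coordinates will refer to it. Call a subspace $P\subseteq R$ small if $PB$ is small. Here a product of subspaces means the span of all products.

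\begin{lem}\label{small}
Let $Y\subseteq\LL$ and $P,P'\subseteq R$ be small.
\begin{enumerate}
\item The coordinates of the elements of $Y$ span a small subspace of $R$.
\item $PP'$ and $PY$ are small.
\end{enumerate}
\end{lem}

\begin{proof}
The span of all nonempty products of operators $\ad y$, $y\in\LL$, is an $R$-submodule of $\End_R\LL$. By Burnside's theorem it maps onto $\End(\LL/\fm\LL)$ for each maximal ideal $\fm$ of $R$. By Nakayama's lemma it equals $\End_R\LL$. Hence every $R$-linear endomorphism of $\LL$ preserves smallness. Taking matrix units gives (1).

It also follows that $PB'$ and $P'B'$ are small for every finite dimensional $B'\subseteq\LL$. Choose $B'$ with $B\subseteq[B',B']$. Then $PP'B\subseteq[PB',P'B']$ is small. Together with (1), this shows that $PY$ is small.
\end{proof}

\begin{thm}\label{one}
Suppose that an ad-infinite element $x\in\tg$ acts locally finitely on $V$. Then $\tn_+$ or $\tn_-$ is small. If $x\in\tn_+$, then $\tn_+$ is small.
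\end{thm}

\begin{proof}
The operator $D$ induced by $\ad x$ on $\LL$ is not locally finite. By \eqref{adx}, $Y=\C[D]B$ is small. Hence so is the span $P$ of its coordinates, and $1\in P$. It suffices to prove that $\C[s]$ or $\C[s^{-1}]$ is small, and that the first holds when $x\in\tn_+$.

\smallskip\noindent{\bf Case 1.} $x\in\hg$.\smallskip

Now $D$ is an $n\times n$ matrix over $R$, where $n=\dim\g$. The space $P$ contains the traces of all powers of $D$, that is, all power sums of its eigenvalues. A monomial symmetric polynomial with $j$ parts is a linear combination of products of at most $j$ power sums, by induction on $j$. So every symmetric polynomial in the eigenvalues lies in the small space $P^n$.

By the Cayley--Hamilton theorem, some coefficient $c$ of the characteristic polynomial of $D$ is not constant. We have just seen that $\C[c]$ is small. If $c\in\C[s]$, then $\C[s]$ is a finitely generated $\C[c]$-module, so it is small by Lemma \ref{small}. The same argument applies to $\C[s^{-1}]$ if $c\in\C[s^{-1}]$, and to $R$ in the remaining case. If $x\in\tn_+$, then $D$ preserves $\C[s]B$, and so $c\in\C[s]$.

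\smallskip\noindent{\bf Case 2.} $x\notin\hg$.\smallskip

We may assume that $x\in d+\hg$. Then $D(py)=\partial(p)y+pDy$ for $p\in R$, and therefore
$$\partial^j(p)\,y=\sum_{i=0}^j(-1)^i\binom ji D^{j-i}(pD^iy).$$
So $(\C[\partial]P)B\subseteq\C[D](PY)$, which is small. The space $\C[\partial]P$ is spanned by the $s^j$ with $j\in S$, where $S$ is the set of exponents occurring in elements of $P$.

The set $S$ is infinite, since otherwise $\LL=\sum_js^jY$ would be a sum of finite dimensional $D$-stable subspaces. The operator $D$ changes exponents by at most some constant $C$. So every element of $S$ is joined to $0$ by a chain in $S$ with steps of size at most $C$. Hence $S+[-C,C]$ contains $\Z_+$ or $-\Z_+$, and Lemma \ref{small} completes the proof.
\end{proof}

\begin{lem}\label{ideal}
If $\tn_+$ is small, then every $v\in V$ lies in some $V^f$.
\end{lem}

\begin{proof}
The annihilator $\fa$ in $\LL_{\ge1}$ of the finite dimensional space $\C v+\LL_{\ge1}v$ has finite codimension, and $[\fa,\LL_{\ge1}]v=0$. There is a nonzero $g\in s\C[s]$ with $gB\subseteq\fa$. Since $\g$ is perfect, $[B,\LL_{\ge1}]\supseteq\LL_{\ge r}$. Thus $(g\LL_{\ge r})v=0$. Now write $g=cs^jf$ with $f$ monic and $f(0)\neq0$.
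\end{proof}

\section{Irreducible Whittaker modules}

For a homomorphism $\eta:\tn_+\to\C$ and $k\in\C$, let
$$W_k(\eta)=U(\hg)\ot_{U(\tn_+\oplus\C K)}\C w$$
be the universal Whittaker module of type $\eta$ and level $k$. We study it with the affine analogue of the filtration used by Kostant \cite{Ko2}.

We work in the principal realization. Put $\fb=\bigoplus_{j\le0}\g_{(j)}z^j$, and identify $W_k(\eta)$ with $U(\fb)$ for all $k$ at once. Define $F\in\g_{(-1)}$ by $\eta(az)=(a|F)$, and set
$$\XX=Fz^{-1}+\prod_{j\ge0}\g_{(j)}z^j.$$
Each $y=az^j$ defines a function $\bar y(\xi)=(a|\xi_{-j})$ of $\xi=\sum_i\xi_iz^i\in\XX$. For $j\ge1$ this function is the constant $\eta(y)$. In this way $S(\fb)$ becomes the algebra $\C[\XX]$ of polynomial functions on $\XX$.

Give $az^j$ the \emph{order} $1-j$. This filters $W_k(\eta)$ by finite dimensional spaces $W^{\le n}$, with $W^{\le0}=\C w$ and associated graded space $\C[\XX]$. For $x\in\tn_+$, let $\delta_x$ be the derivation of $\C[\XX]$ along the vector field $\xi\mapsto[\xi,x]$, and let $\partial_x$ be the derivative in the constant direction $x$. Note that $\delta_x\bar y=\overline{[x,y]}$. In both formulas the bracket has no central term.

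\begin{lem}\label{AB}
Let $x=az^j$ with $j\ge1$. On $W_k(\eta)$ we have $x-\eta(x)=A_x+kB_x$, with $A_x$ and $B_x$ independent of $k$. The operator $A_x$ lowers the filtration by $j$ and induces $\delta_x$. The operator $B_x$ lowers it by $j+1$ and induces $\frac jN\partial_x$.
\end{lem}

\begin{proof}
For homogeneous $y_1,\dots,y_q\in\fb$ we have
$$(x-\eta(x))y_1\cdots y_qw=\sum_{\emptyset\ne T=\{i_1<\dots<i_p\}}\Big(\prod_{i\notin T}y_i\Big)[\cdots[x,y_{i_1}],\dots,y_{i_p}]\,w.$$
The loop part of the iterated bracket either lies in $\fb$ or acts on $w$ through $\eta$. It contributes to $A_x$, and lowers the order by $j+p-1$. The central part contributes to $kB_x$, and lowers the order by $j+p$. The terms with $p=1$ give the stated derivations.
\end{proof}

Consequently each $y=az^j$, $j\in\Z$, maps $W^{\le n}$ into $W^{\le n+1-j}$ and induces multiplication by $\bar y$. Also each $W^{\le n}$ is $\tn_+$-stable.

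Assume from now until Proposition \ref{degenerate} that $\eta$ is nondegenerate. The centralizer $\ft$ of $F$ is then a $\tau$-stable Cartan subalgebra with $\ft_{(0)}=0$. Put $\fq=\ft^\perp$ and
$$\cS=Fz^{-1}+\prod_{j\ge1}\ft_{(j)}z^j,\qquad \NN=\prod_{j\ge1}\fq_{(j)}z^j.$$
Let $I\subseteq\C[\XX]$ be the common kernel of all $\delta_x$. Let the $P_i$ be homogeneous free generators of the invariant polynomials on $\g$, of degrees $n_i$. Write $P_i(\xi)=\sum_{j\ge0}P_{i,j}(\xi)z^{j-n_i}$. Then $P_{i,j}$ lies in $I$ and has order $j$.

\begin{lem}\label{inv}
The map $\NN\times\cS\to\XX$, $(\nu,\xi)\mapsto e^{\ad\nu}\xi$, gives an isomorphism $\C[\XX]\cong\C[\NN]\ot\C[\cS]$ under which $I=1\ot\C[\cS]$. The algebra $I$ is generated by the $P_{i,j}$.
\end{lem}

\begin{proof}
This is the change of variables of Drinfeld and Sokolov \cite{DS}. The coefficient of $z^j$ in $e^{\ad\nu}\xi$ is $[\nu_{j+1},F]+\xi_j$ plus a polynomial in the $\nu_{i+1}$ and $\xi_i$ with $i<j$. Since $\ad F:\fq_{(j+1)}\to\fq_{(j)}$ is bijective, the substitution is triangular and invertible. It preserves the grading if $\nu_j$ is given order $j$.

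An element of $I$ is invariant under all $e^{\ad\nu}$, so $I\subseteq1\ot\C[\cS]$. On $\cS$, the function $P_{i,j+1}$ is the differential of $P_i$ at $F$ applied to $\xi_j$, plus a polynomial in the earlier coefficients of $\xi$. As $F$ is regular, these differentials form a basis of $\ft^*$. So the restrictions of the $P_{i,j}$ generate $\C[\cS]$.
\end{proof}

\begin{lem}\label{center}
There are operators $S_{i,j}$ on smooth modules of critical level which commute with $\hg$ and are locally finite sums of elements of $U(\hg)$ of principal degree $n_i-j$. On $W_{-h^\vee}(\eta)$, the operator $S_{i,j}$ maps $W^{\le n}$ into $W^{\le n+j}$ and induces multiplication by $P_{i,j}$.
\end{lem}

\begin{proof}
We use two known results. First, by the Feigin--Frenkel theorem \cite{FF,Fr}, the center of the universal affine vertex algebra of $\g$ at level $-h^\vee$ contains vectors $S_i$ of conformal weight $n_i$ with PBW symbols $P_i\in S(\g\ot t^{-1})$. Second, a smooth $\hg$-module of this level is a $\tau$-twisted module over this vertex algebra, the current of $a\in\g$ having the modes $az^p$ \cite{Li1}.

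By the twisted commutator formula, the modes of $S_i$ commute with $\hg$. By the twisted iterate formula, the field of $S_i$ is a normal ordering of $P_i$ evaluated on the currents, plus terms with fewer than $n_i$ currents. Let $S_{i,j}$ be its mode of principal degree $n_i-j$. A product of $q$ elements $az^p$ of this total degree raises the filtration by at most $q-n_i+j$. Hence only the terms with $q=n_i$ contribute to the induced operator, and they give $P_{i,j}$.
\end{proof}

\begin{thm}\label{whit}
Let $\eta$ be nondegenerate.
\begin{enumerate}
\item If $k\ne-h^\vee$, then $W_k(\eta)$ is irreducible.
\item Let $W=W_{-h^\vee}(\eta)$. Then $Z=\End_{\hg}W$ is a polynomial algebra, generated by the $S_{i,j}$. The irreducible Whittaker $\hg$-modules of type $\eta$ and critical level are the modules $W/\fm W$, where $\fm$ is a maximal ideal of $Z$. They are pairwise non-isomorphic.
\item The irreducible Whittaker $\tg$-modules of type $\eta$ and critical level are the modules $(W/\fm W)[d]$.
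\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{AB}, at any level the symbol of a Whittaker vector lies in $I$. By Lemmas \ref{inv} and \ref{center}, at the critical level every nonzero homogeneous element of $I$ is the symbol of a Whittaker vector in $\C[S_{i,j}]w$.

(1) A nonzero vector of least order in a submodule is a Whittaker vector. So it suffices to rule out a Whittaker vector $u\in W_k(\eta)$ of order $n>0$. Let $P$ be its symbol, and let $u'$ be a Whittaker vector of critical level with the same symbol. Let $Q$ be the class of $u-u'$ in $W^{\le n-1}/W^{\le n-2}$. For $x=az^j$ with $j\geq 1$ we have
$$(A_x-h^\vee B_x)(u-u')=-(k+h^\vee)B_xu.$$
Comparing the terms of order $n-1-j$ gives
$$\delta_xQ=-(k+h^\vee)\tfrac jN\,\partial_xP.$$
Take $a\in\ft_{(j)}$. Then $[\xi,x]=0$ for $\xi\in\cS$, so the left side vanishes on $\cS$. Hence all partial derivatives of $P|_{\cS}$ vanish. By Lemma \ref{inv}, $P$ is constant, contradicting $n>0$.

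(2) Endomorphisms of $W$ correspond to Whittaker vectors. By induction on the order, all of these lie in $\C[S_{i,j}]w$. The $S_{i,j}$ commute with one another and preserve all submodules, since on each vector they act as elements of $U(\hg)$. So $Z$ is commutative with $\gr Z=I$. By Lemma \ref{inv}, $Z$ is a polynomial algebra and $W$ is a free $Z$-module. In particular $\fm W\ne W$. Also $Z/\fm=\C$, since $Z$ has countable dimension.

Let $U\supseteq\fm W$ be a proper submodule. Then $\gr U$ is a proper graded ideal of $\C[\XX]$, so its elements vanish at $Fz^{-1}$. It is stable under all $\delta_x$, so they vanish on $e^{\ad\NN}(Fz^{-1})$. By Lemma \ref{inv}, the ideal of this set is generated by the elements of $I$ of positive order, and these lie in $\gr(\fm W)$. Hence $U=\fm W$, and $W/\fm W$ is irreducible. Conversely, the $S_{i,j}$ act by scalars on any irreducible quotient of $W$, and these scalars determine $\fm$.

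(3) Choose $i$ with $c=P_i(F)\ne0$. The operator $S=S_{i,0}$ acts on $w$, hence on $W$, as $c$. It commutes with $\hg$ and has nonzero principal degree, so $[d,S]=nS$ for some $n\ne0$. For any quotient $M$ of $W$ we get
\begin{equation}\label{shift}
S(p(d)v)=c\,p(d-n)v\qquad(p\in\C[d],\ v\in M).
\end{equation}
Thus $S-c$ lowers positive degrees in $d$ by exactly one, and every nonzero submodule of $M[d]$ meets $M$. So $M[d]$ is irreducible if and only if $M$ is. If $V$ is an irreducible $\tg$-module of critical level with a Whittaker vector $v$ of type $\eta$, take $M=U(\hg)v$. The kernel of $M[d]\to V$ meets $M$ trivially, so $V\cong M[d]$.
\end{proof}

Now let $\eta$ be degenerate, and put $J=\{i\mid\eta(e_i)\ne0\}$. Let $\tg=\fu_-\oplus\fl\oplus\fu_+$ be the parabolic decomposition defined by $J$. Here $\fl\supseteq\tH$ is finite dimensional and reductive, with Weyl group $W_J$, and $\eta(\fu_+)=0$. Let $Z(\fl)$ be the center of $U(\fl)$.

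For each character $\chi$ of $Z(\fl)$ there is a unique Whittaker $\fl$-module of type $\eta$ with central character $\chi$, and it is irreducible \cite{Ko2}. Induce it from $\fl\oplus\fu_+$ to $\tg$. The result is graded by a central element of $\fl$ and is generated by its irreducible top component. So it has a unique irreducible quotient $L(\chi,\eta)$, as in \cite{Mc}. For $\eta=0$ these are the irreducible highest weight modules. The next proof adapts the prime ideal argument of \cite{MZ}.

\begin{prop}\label{degenerate}
An irreducible Whittaker $\tg$-module $V$ of degenerate type $\eta$ and level $k\ne-h^\vee$ is isomorphic to $L(\chi,\eta)$ for a unique $\chi$.
\end{prop}

\begin{proof}
Choose a Whittaker vector $v$ of type $\eta$ whose annihilator $\fp$ in $Z(\fl)$ is as large as possible. Then $\fp$ is prime. Every nonzero submodule of the $\fl$-module $Y=U(\fl)v$ contains a Whittaker vector, so $Y$ is torsion-free over $Z(\fl)/\fp$.

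Identify $Z(\fl)$ with the $W_J$-invariant polynomials on $\tH^*$, so that $g$ acts on highest weight $\lambda-\rho$ by $g(\lambda)$, where $\rho$ is the Weyl vector of $\tg$. Let $X\subseteq\tH^*$ be the zero set of $\fp$. Its irreducible components are permuted transitively by $W_J$. Since $K$ and the Casimir operator are scalars on $V$, we have $\lambda(K)=k+h^\vee$ on $X$, and $(\lambda|\lambda)$ is constant on $X$.

\smallskip\noindent{\bf Claim.} If $\beta$ is a weight of $\fu_-U(\fu_-)$, then no component $X_1$ of $X$ lies in $X+\beta$.\smallskip

Otherwise $X_1=yX_1+\beta$ for some $y\in W_J$, say of order $n$. Then $X_1=X_1+\beta'$ with $\beta'=\sum_{i<n}y^i\beta$. This sum is nonzero, because $W_J$ does not change the coefficients of the simple roots outside $J$. Constancy of the norm gives $(\beta'|\beta')=(\lambda|\beta')=0$ for $\lambda\in X_1$. So $\beta'$ is a nonzero multiple of the null root, and $\lambda(K)=0$. This contradiction proves the claim.

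Let $g\in Z(\fl)\setminus\fp$. Then $V=U(\fu_-)gY$. So $v=gv_1+v_2$, where $v_1\in Y$ and $v_2$ lies in the image of $C\ot Y$ for a finite dimensional $\fl$-submodule $C\subseteq\fu_-U(\fu_-)$. Let $\beta_1,\dots,\beta_n$ be the weights of $C$, with multiplicity. By the claim, some $h\in Z(\fl)\setminus\fp$ vanishes on the $W_J$-stable closed set $\bigcup_i(X+\beta_i)$.

By Kostant's theorem (\cite{Ko1}, see \cite[2.5]{BG}), the action of $h$ on $C\ot Y$ is annihilated by the polynomial $\prod_i(T-h(\lambda+\beta_i))$ in $T$, whose coefficients are elements of $Z(\fl)$ acting on the factor $Y$. All its nonleading coefficients lie in $\fp$. Hence $h^n(v-gv_1)=h^nv_2=0$, and so $v=gv_1$.

Thus every $g\notin\fp$ is bijective on $Y$, and $Y$ is a vector space over the fraction field of $Z(\fl)/\fp$. Since $Y$ has countable dimension, this field is $\C$. So $Y$ has a central character $\chi$, and $V\cong L(\chi,\eta)$. The top component determines $\chi$.
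\end{proof}

\section{Classification of irreducible modules}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $V$ be an irreducible module over an affine Kac-Moody algebra $\tg$. The following are equivalent.
\begin{enumerate}
\item Some ad-infinite element of $\tn_+$ acts locally finitely on $V$.
\item $\dim\tn_+v<\infty$ for all $v\in V$.
\item $V$ is smooth, or $V\cong M[d]$ for a mixed module $M$, unique up to isomorphism.
\end{enumerate}
Moreover, some ad-infinite element of $\tg$ acts locally finitely on $V$ if and only if these conditions hold for $V$ or for its twist by the Chevalley involution.
\end{thm}

\begin{proof}
Theorem \ref{one} shows that (1) implies (2). It also reduces the last assertion to the equivalence.

Assume (2). By Lemma \ref{ideal} we can choose $f$ of least degree with $M=V^f\ne0$. If $f=1$, then $M$ is $d$-stable and $V$ is smooth. Otherwise Lemma \ref{meet} shows that the surjection $M[d]\to V$ is injective. Since induction is exact, $M$ is irreducible, hence mixed. Uniqueness follows from Theorem \ref{construct}.

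Assume (3), and put $f=1$ in the smooth case. Choose $v\neq 0$ and $p\geq1$ with $(f\LL_{\ge p})v=0$. Let $x=h\ot s^pf$ with $0\ne h\in\h_0$. Then $xv=0$. Also $x$ is ad-infinite, because on $\LL$ it multiplies a suitable root vector by a nonconstant polynomial. By \eqref{yd}, each vector of $V$ is killed by $f^j\LL_{\ge j}$ for large $j$. So for fixed $y\in\tg$ it is killed by $(\ad x)^jy$ for large $j$. The identity
$$x^nyu=\sum_i\binom ni\big((\ad x)^{n-i}y\big)x^iu$$
now shows that the vectors killed by a power of $x$ form a submodule. This submodule is $V$, which proves (1).
\end{proof}

\begin{rem}
The condition on the element cannot be weakened. If $x$ is not ad-infinite, then it acts locally finitely on the irreducible module $\LL$, for which neither $\tn_+$ nor $\tn_-$ is small.
\end{rem}

\begin{thm}\label{class}
Let $V$ be an irreducible $\tg$-module. The following are equivalent.
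\begin{enumerate}
\item The elements $e_1,\dots,e_l$ and $e_0+\dots+e_l$ act locally finitely on $V$.
\item $\tn_+$ is generated by elements acting locally finitely on $V$, at least one of which is ad-infinite.
\item $\dim U(\tn_+)v<\infty$ for all $v\in V$.
\item $V$ is a Whittaker module, or $V\cong(E(\pl,\pa)\ot L)[d]$ for an irreducible Whittaker $\hg$-module $L$. (The type $\eta=0$ is allowed in both cases.)
\end{enumerate}
Every module $(E(\pl,\pa)\ot L)[d]$ in (4) is irreducible, and it determines $E(\pl,\pa)$ and $L$ up to isomorphism.
\end{thm}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2).

Assume (2) and let $v\in V$. By Theorem \ref{one} and Lemma \ref{ideal}, $v$ is killed by an ideal $f\LL_{\ge p}$ of finite codimension in $\tn_+$. So $U=U(\tn_+)v$ is a module over the finite dimensional quotient $\fa$. We now use the argument of the Fernando--Kac theorem \cite{Fe}. If $x,y\in\fa$ are locally finite on $U$, then so is $e^{c\ad x}y$, which acts as $e^{cx}ye^{-cx}$. Differentiating in $c$ shows that the locally finite elements span a subalgebra, which must be $\fa$. So $\fa$ has a basis of locally finite elements, and the PBW theorem gives (3).

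Assume (3). If $V$ is smooth, then $U(\tn_+)v$ is a finite dimensional module over a nilpotent algebra $\tn_+/\LL_{\ge p}$, and Lie's theorem gives a Whittaker vector. Otherwise $V\cong M[d]$ with $M=M^f$ mixed. By \eqref{pi2}, every $\tn_+$-submodule of $M$ is stable under $\pi_2(\LL_f)$, and hence under $\pi_1(\tn_+)$. So $M$ contains a finite dimensional irreducible $\LL_f$-module $E$. Since $M$ is irreducible, $M\cong E\ot L$ with $L=\Hom_{\LL_f}(E,M)$.

The module $L$ is irreducible, smooth and locally finite over $\tn_+$, so it is a Whittaker module as before. The radical of the perfect Lie algebra $\LL_f$ kills $E$, and the quotient by it is a sum of copies of $\g$ given by evaluations. As $E$ is nontrivial, $E\cong E(\pl,\pa)$. This proves (4).

The modules $W_k(\eta)$ have property (3) by Lemma \ref{AB}. This property passes to quotients and to tensor products with finite dimensional modules. By \eqref{yd} it passes from $M$ to $M[d]$. So (4) implies (3). The last assertion follows from Theorem \ref{construct} and Lemma \ref{factor}.
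\end{proof}

The hypothesis of \cite[Theorem 5.3]{GZ} is a special case of (2). Combining Theorem \ref{class} with Sect.~5 gives an explicit list.

\begin{cor}
Let $k\neq-h^\vee$. The irreducible $\tg$-modules of level $k$ satisfying the conditions of Theorem \ref{class} are:
\begin{enumerate}
\item the modules $L(\chi,\eta)$, with $\eta$ degenerate and $\chi(K)=k$;
\item the modules $W_k(\eta)$, with $\eta$ nondegenerate and any Casimir eigenvalue;
\item the modules $(E(\pl,\pa)\ot L)[d]$, where $L$ is the restriction to $\hg$ of a module in (1) or (2).
\end{enumerate}
\end{cor}

\begin{rem}\label{missing}
At the critical level, an irreducible Whittaker module of type $0$ need not be a highest weight module. Take a Verma module $M$ of level $-2$ for $A_1^{(1)}$, and let $S$ be the central Sugawara operator of degree $-1$. It is a nonzero, hence injective, endomorphism of $M$. So $(S-1)u$ has at least two homogeneous components for every $u\neq0$, and $S-1$ is not onto.

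Let $L$ be an irreducible $\hg$-quotient of the cyclic module $M/(S-1)M$. Formula \eqref{shift} holds on $L[d]$ with $c=1$ and $n=-1$, so $L[d]$ is irreducible. It is smooth and $\tn_+$ acts locally nilpotently on it, but $d$ has no eigenvector. Thus \cite[Theorem 1(ii)]{MZ}, and \cite[Lemma 5.2(2), Theorem 5.3]{GZ} which rely on it, need to be amended at the critical level.
\end{rem}

\section{Tensor products of loop modules and highest weight modules}

Put $E=E(\pl,\pa)$ and fix $b\in\C$. The space $\cE=E\ot\C[t^{\pm1}]$ is a $\tg$-module of level zero, on which $y\in\g_j\ot t^j$ acts as $y\ot t^j$ and $d$ acts as $b+\partial$. Let $X$ be any irreducible submodule of $\cE$. Let $L$ be an irreducible integrable highest weight module of level $k$, graded with its highest weight vector in degree $0$. For an $\tn_-$-module $M$ write $H(M)=M/\tn_-M$.

The first lemma extends \cite[Lemma 7.3, Theorem 7.6]{GZ}, where $r=1$ and $X=\cE$, and uses the shifting technique employed there.

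\begin{lem}\label{coinv}
$X\ot L$ is irreducible if and only if $H(E\ot L)=0$.
\end{lem}

\begin{proof}
Let $W$ be a nonzero submodule of $X\ot L$.

\smallskip\noindent{\bf Claim.} $W$ contains all homogeneous vectors of sufficiently large degree.\smallskip

Take a nonzero homogeneous $w=\sum_ix_i\ot u_i\in W$, with all factors homogeneous and the $u_i$ linearly independent. Choose $p\ge1$ such that $\LL_{\ge p}$ kills all $u_i$. Evaluation at $\pa$ maps the $\n_+$-valued elements of $\LL_{\ge p}$ onto $\n_+^m$. After applying homogeneous elements of this kind, we may assume that all $x_i$ lie in $v_{\pl}\ot\C[t^{\pm1}]$, where $v_{\pl}$ is the highest weight vector of $E$.

For $j\ge p$ and $h\in\h\cap\g_j$, the element $h\ot t^j$ now acts on $w$ by multiplying the first factor by $\big(\sum_i\lambda_i(h)a_i^j\big)t^j$. Some $h\in\h_0$ has all $\lambda_i(h)\ne0$, so by Vandermonde these coefficients are not all zero. Let $e$ be the greatest common divisor of the $j\ge p$ for which a nonzero coefficient occurs, and put $T=t^e\ot1$. Then $T^nw\in W$ for all large $n$. In particular the irreducible modules $t^{en}X$ and $X$ meet for all large $n$, so $t^eX=X$.

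Let $W'$ be the set of $w'\in X\ot L$ with $T^nw'\in W$ for all large $n$. It is a nonzero submodule stable under $T^{\pm1}$. Given $y\in\LL$ and $w'\in W'$, choose finitely many numbers $c_n$, indexed by large $n$, with $\sum_nc_na_i^{ern}=1$ for all $i$. Then
$$(y\ot1)w'=\sum_nc_nT^{-rn}(s^{en}y)w'\in W'.$$
So $W'$ is stable under the actions of $\hg$ on the two factors separately. Since $L$ is irreducible over $\hg$, we get $W'=X'\ot L$ for a graded submodule $X'$ of $X$. Thus $W'=X\ot L$.

As $X$ is finitely generated over $\C[t^{\pm e}]$ and $\dim L_0<\infty$, there is $n_0$ with $X_n\ot L_0\subseteq W$ for all $n\ge n_0$. Induction using $x\ot yu=y(x\ot u)-yx\ot u$, with $y$ of negative degree, shows that $W$ contains all vectors of degree at least $n_0$. The claim follows.

If $W$ is proper, the quotient has a top component, which is a sum of finite dimensional $\g_0$-modules. Hence $H(X\ot L)\ne0$. Conversely, let $\phi\neq0$ be a functional on $H(X\ot L)$ supported in degree $n$. By the PBW theorem, $\phi$ kills the nonzero submodule generated by the vectors of degree greater than $n$. So $X\ot L$ is irreducible if and only if $H(X\ot L)=0$.

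Setting $t=1$ maps $X$ onto $E$. So $\cE=\sum_jt^jX$, which is a direct sum of $\hg$-modules isomorphic to $X$. Finally, the shift $(v\ot t^n)\ot u\mapsto(v\ot u)\ot t^{n+\deg u}$ gives $H(\cE\ot L)\cong H(E\ot L)\ot\C[t^{\pm1}]$.
\end{proof}

Choose root vectors $e_\theta,e_{-\theta}$ with $(e_\theta|e_{-\theta})=1$. We have $e_\theta\in\g_\epsilon$ for some $0\le\epsilon<r$. The real root vectors $x_n=e_\theta\ot t^{rn+\epsilon}$ and $e_{-\theta}\ot t^{rn-\epsilon}$ generate a copy of $\widehat{\mathfrak{sl}}_2$ with canonical central element $K$. Over it, $L$ is a direct sum of integrable highest weight modules of level $k$. Put
$$x^-(z)=\sum_{n<0}x_nz^{-n},\qquad x^+(z)=\sum_{n\ge0}x_nz^{-n}.$$
The $x_n$ commute, and $x_n\in\tn_-$ for $n<0$. The Lepowsky--Primc relation \cite{LP} says that
\begin{equation}\label{LP}
\big(x^-(z)+x^+(z)\big)^{k+1}=0\quad\text{on }L.
\end{equation}
The use of such vertex algebra relations in this problem goes back to \cite{Ad1}.

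\begin{lem}\label{vanish}
If $\lambda_i(\check\theta)>k$ for some $i$, then $H(E\ot L)=0$.
\end{lem}

\begin{proof}
Let $\phi$ be an $\tn_-$-invariant functional on $E\ot L$. By \eqref{LP},
$$\sum_{j=0}^{k+1}(-1)^j\binom{k+1}j\phi\big(x^-(z)^jv\ot x^+(z)^{k+1-j}u\big)=0 .$$
Each $x^+(z)^nu$ is a polynomial in $z^{-1}$. On $E$ we have
$$x^-(z)=\sum_{n=1}^m\frac{a_n^\epsilon z}{a_n^r-z}\,e_\theta^{(n)},$$
where the superscript indicates the tensor factor. So we have an identity of rational functions. Its pole of order $k+1$ at $z=a_i^r$ gives $\phi\big((e_\theta^{(i)})^{k+1}v\ot u\big)=0$.

Since $e_\theta^{k+1}V(\lambda_i)\ne0$, the $\tn_-$-submodule $\{v\in E\mid\phi(v\ot L)=0\}$ is nonzero. But $\tn_-$ evaluates onto $\g^m$, so this submodule is $E$. Hence $\phi=0$.
\end{proof}

For the converse we use propagation of vacua and sewing, two constructions from the theory of conformal blocks (\cite{TUY}, and \cite{HK} in the twisted case). We prove directly the special cases that are needed.

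\begin{lem}\label{nonvanish}
If $\lambda_i(\check\theta)\le k$ for all $i$, then $H(E\ot L)\ne0$.
\end{lem}

\begin{proof}
Let $\fa=\g\ot\C[\zeta^{\pm1}]\oplus\C K$ be the untwisted algebra in a new variable $\zeta$. Let $\mathbb V$ be its vacuum module of level $k$, generated by $\vac$. Let $\mathbb I$ be the submodule generated by $(e_\theta\ot\zeta^{-1})^{k+1}\vac$. Then $\mathbb L=\mathbb V/\mathbb I$ is irreducible \cite[Corollary 10.4]{K}.

\smallskip\noindent{\bf Claim 1.} If $\lambda(\check\theta)\le k$, there is a linear map $\Phi:V(\lambda)\ot V(\lambda)^*\to\mathbb L[[q]]$ whose constant term has image $\C\vac$, and such that
$$y\,\Phi(v\ot v')=\Phi\big(y(0)v\ot v'+v\ot y(q)v'\big)\qquad(y\in\g[[\zeta]]).$$

In the proof of this claim, $e_i,f_i$ and $H$ refer to $\fa$. Let $L'$ be the integrable highest weight $\fa$-module of level $k$ with top $V(\lambda)$. Put $C=V(\lambda)^*\ot\C[\zeta^{\pm1}]$ and $Y=L'\ot C$. By \cite[Corollary 10.4]{K},
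$$H(Y)\cong C\Big/\sum_if_i^{n_i}C,$$
where $n_0=k-\lambda(\check\theta)+1$ and $n_i=\lambda(\check\alpha_i)+1$ for $i\geq1$. Neither $-\lambda-n_0\theta$ nor any $-\lambda+n_i\alpha_i$ with $i\geq1$ is a weight of $V(\lambda)^*$. So the lowest weight vector of $V(\lambda)^*$ survives in this quotient.

We obtain a nonzero functional $\phi$ on $Y$, killed by all $f_i$ and supported in degree $0$ and $\h$-weight $0$. Since $Y$ is integrable, $\mathfrak{sl}_2$-theory gives $e_0^{k+1}\phi=0$ and $e_i\phi=0$ for $i\ge1$. So $\phi$ generates a copy of the graded dual of $\mathbb L$. Transposing gives a homomorphism $\Psi:Y\to\mathbb L$ which preserves degrees and is nonzero on $V(\lambda)\ot V(\lambda)^*$. The map
$$\Phi(v\ot v')=\sum_{n\ge0}q^n\,\Psi\big(v\ot(v'\ot\zeta^{-n})\big)$$
has the required properties.

\smallskip\noindent{\bf Claim 2.} Let $\tn_-$ act on the $i$-th factor of $\mathbb L^{\ot m}$ by Taylor expansion in $\zeta=t-a_i$. Then $L\ot\mathbb L^{\ot m}$ has an $\tn_-$-invariant functional $\psi$ which is nonzero on $L\ot\vac^{\ot m}$.\smallskip

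Let $\cA$ be the Lie algebra of $\g$-valued rational functions $y$ with $y(\omega t)=\sigma y(t)$, with poles only at $0$ and the points $\omega^ja_i$, and with $y(\infty)\in\n_-$. It acts on $L\ot\mathbb V^{\ot m}$ by expansion at $0,a_1,\dots,a_m$. Indeed the central terms add up to
$$k\Big(\tfrac1r\Res_0+\sum_i\Res_{a_i}\Big)(y_1'(t)|y_2(t))\,dt,$$
which is zero by the residue theorem.

Taking polar parts at the $a_i$ identifies $\cA/\tn_-$ with $(\g\ot\zeta^{-1}\C[\zeta^{-1}])^m$. By the PBW theorem, $L\ot\mathbb V^{\ot m}\cong U(\cA)\ot_{U(\tn_-)}L$. So the functional $u^*$ on $L$ which extracts the coefficient of the highest weight vector extends to an $\cA$-invariant functional $\psi$.

It remains to show that $\psi$ vanishes when the $i$-th factor lies in $\mathbb I$. Consider $y=e_\theta\ot t^\epsilon/(1-t^r/a_i^r)\in\cA$. It acts on $L$ as $x^+(a_i^r)$, and it kills $\vac$ at $a_j$ for $j\ne i$. At $a_i$, the vector $y^{k+1}\vac$ is a nonzero multiple of the generator of $\mathbb I$. By invariance,
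$$\psi(u\ot\vac\ot\cdots\ot y^{k+1}\vac\ot\cdots\ot\vac)=\pm u^*\big(x^+(a_i^r)^{k+1}u\big).$$
This is zero by \eqref{LP}, because $u^*\circ x^-(z)=0$.

The expansions at $a_i$ of those elements of $\cA$ which are regular at the other $a_j$ are dense in $\g((\zeta))$. So $\psi$ kills $L\ot\vac\ot\cdots\ot\mathbb I\ot\cdots\ot\vac$. By induction on the PBW degree of the remaining factors, this space generates $L\ot\mathbb V\ot\cdots\ot\mathbb I\ot\cdots\ot\mathbb V$ under $\cA$. Claim 2 follows.

\smallskip
Now put $E'=\bigotimes_iV(\lambda_i)^*$ and $A=\C[p_1,\dots,p_m]$. Let $\tn_-$ act $A$-linearly on $M=L\ot E\ot E'\ot A$, where it acts on $V(\lambda_i)^*$ by evaluation at $t^{-1}=p_i$. Embed $A$ in $\C[[q_1,\dots,q_m]]$ by $p_i\mapsto(a_i+q_i)^{-1}$. Let $\Phi_i$ be the map of Claim 1 for $\lambda_i$, in the variable $q_i$. By the two claims,
$$\psi\circ(1\ot\Phi_1\ot\cdots\ot\Phi_m)$$
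defines a nonzero $A$-linear map $H(M)\to\C[[q_1,\dots,q_m]]$. So $H(M)$ is not a torsion $A$-module. It is finitely generated, because $L$ is cyclic over $\tn_-$. Hence its fibre at $p_1=\dots=p_m=0$ is nonzero.

This fibre is $H(L\ot E\ot E')$, with $y\in\tn_-$ acting on $E'$ through $y(\infty)\in\n_-$. For this action $E'$ has a filtration with trivial quotients. Since $H$ is right exact, $H(L\ot E)\ne0$.
\end{proof}

Lemmas \ref{coinv}, \ref{vanish} and \ref{nonvanish} together give the following.

\begin{thm}\label{tensor}
Let $\tg$ be any affine Kac-Moody algebra. Let $X$ be an irreducible submodule of the loop module $E(\pl,\pa)\ot\C[t^{\pm1}]$, and let $L$ be an irreducible integrable highest weight module of level $k$. Then $X\ot L$ is irreducible if and only if
$$k<\max\{\lambda_1(\check\theta),\dots,\lambda_m(\check\theta)\}.$$
\end{thm}

In the untwisted case write the highest weight of $L$ as $\Lambda+k\Lambda_0$, so that $k\ge\Lambda(\check\theta)$. The threshold $\kappa(\pl,\pa,\Lambda)$ of \cite[Corollary 7.13]{GZ}, normalized as in the example given there, is the least such $k$ for which the tensor product is reducible. So the problem which concludes \cite{GZ} has the following answer.

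\begin{cor}
$\kappa(\pl,\pa,\Lambda)=\max\{\Lambda(\check\theta),\lambda_1(\check\theta),\dots,\lambda_m(\check\theta)\}$. In particular, $\kappa$ does not depend on $\pa$.
\end{cor}

\noindent\textbf{Example.} Let $\g=\mathfrak{sl}_2$, with fundamental weight $\varpi$. For $\pl=(\varpi,2\varpi)$ and $\Lambda=i\varpi$ we get $\kappa=\max\{2,i\}$. This agrees with the three cases computed by hand in \cite[Sect.~7]{GZ}.

\begin{thebibliography}{MNTZ}

\bibitem[Ad1]{Ad1} D. Adamovi\'c, Vertex operator algebras and irreducibility of certain modules for affine Lie algebras, Math. Res. Lett. 4 (1997), 809--821.

\bibitem[Ad2]{Ad2} D. Adamovi\'c, An application of $U(\g)$-bimodules to representation theory of affine Lie algebras, Algebr. Represent. Theory 7 (2004), 457--469.

\bibitem[ALZ]{ALZ} D. Adamovi\'c, R. L\"u, K. Zhao, Whittaker modules for the affine Lie algebra $A_1^{(1)}$, Adv. Math. 289 (2016), 438--479.

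\bibitem[BG]{BG} J. Bernstein, S. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, Compositio Math. 41 (1980), 245--285.

\bibitem[Ch]{Ch} V. Chari, Integrable representations of affine Lie-algebras, Invent. Math. 85 (1986), 317--335.

\bibitem[CP1]{CP1} V. Chari, A. Pressley, New unitary representations of loop groups, Math. Ann. 275 (1986), 87--104.

\bibitem[CP2]{CP2} V. Chari, A. Pressley, A new family of irreducible, integrable modules for affine Lie algebras, Math. Ann. 277 (1987), 543--562.

\bibitem[CP3]{CP3} V. Chari, A. Pressley, Integrable representations of twisted affine Lie algebras, J. Algebra 113 (1988), 438--464.

\bibitem[CGLW]{CGLW} H. Chen, L. Ge, Z. Li, L. Wang, Classical Whittaker modules for the affine Kac-Moody algebras $A_N^{(1)}$, Adv. Math. 454 (2024).

\bibitem[DS]{DS} V. Drinfeld, V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

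\bibitem[FF]{FF} B. Feigin, E. Frenkel, Affine Kac-Moody algebras at the critical level and Gelfand-Dikii algebras, Internat. J. Modern Phys. A 7, Suppl. 1A (1992), 197--215.

\bibitem[Fe]{Fe} S. Fernando, Lie algebra modules with finite-dimensional weight spaces I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[Fr]{Fr} E. Frenkel, Langlands correspondence for loop groups, Cambridge Univ. Press, 2007.

\bibitem[FT]{FT} V. Futorny, S. Tantubay, Whittaker constructions for quantum affine algebras, arXiv:2606.04554.

\bibitem[GF]{GF} Y. Gao, J. Fu, On certain categories of modules for twisted affine Lie algebras, arXiv:0901.0377.

\bibitem[GZ]{GZ} X. Guo, K. Zhao, Irreducible representations of untwisted affine Kac-Moody algebras, arXiv:1305.4059; Rev. Mat. Iberoam. 42 (2026), 1487--1520.

\bibitem[HK]{HK} J. Hong, S. Kumar, Conformal blocks for Galois covers of algebraic curves, Compositio Math. 159 (2023), 2191--2259.

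\bibitem[K]{K} V. Kac, Infinite dimensional Lie algebras, 3rd edition, Cambridge Univ. Press, 1990.

\bibitem[Ko1]{Ko1} B. Kostant, On the tensor product of a finite and an infinite dimensional representation, J. Funct. Anal. 20 (1975), 257--285.

\bibitem[Ko2]{Ko2} B. Kostant, On Whittaker vectors and representation theory, Invent. Math. 48 (1978), 101--184.

\bibitem[LP]{LP} J. Lepowsky, M. Primc, Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$, Contemp. Math. 46, Amer. Math. Soc., 1985.

\bibitem[Li1]{Li1} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, Contemp. Math. 193 (1996), 203--236.

\bibitem[Li2]{Li2} H. Li, On certain categories of modules for affine Lie algebras, Math. Z. 248 (2004), 635--664.

\bibitem[MNTZ]{MNTZ} Y. Ma, K. Nguyen, S. Tantubay, K. Zhao, Characterization of simple smooth modules, J. Algebra 636 (2023), 1--19.

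\bibitem[MZ]{MZ} V. Mazorchuk, K. Zhao, Characterization of simple highest weight modules, arXiv:1105.1123; Canad. Math. Bull. 56 (2013), 606--614.

\bibitem[Mc]{Mc} E. McDowell, On modules induced from Whittaker modules, J. Algebra 96 (1985), 161--177.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, Adv. Stud. Pure Math. 19 (1989), 459--566.

\end{thebibliography}
\end{document}
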